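\documentclass[11pt]{article}
\usepackage{amsthm,amsmath,amssymb,fullpage}
\usepackage[ruled,vlined]{algorithm2e}
\DontPrintSemicolon

\newcommand{\eps}{\epsilon}
\newcommand{\set}[1]{\left\{#1\right\}}
\newcommand{\CONGEST}{\ensuremath{\mathsf{CONGEST}}}
\newcommand{\col}{\mathit{color}}
\newcommand{\lab}{\mathit{label}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{property}[theorem]{Property}
\newtheorem{definition}{Definition}
\newtheorem{observation}{Observation}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\title{Distributed Testing of Subgraph-Freeness by Local Pruning}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A distributed tester for $H$-freeness must tell networks with no copy of a fixed graph $H$ from networks in which destroying all copies costs an $\eps$-fraction of the edges. Fischer, Gonen and Oshman showed that $O(1/\eps)$ rounds of the \CONGEST{} model suffice when $H$ is a cycle, and more generally when $H$ is connected and has an edge whose endpoints together meet all its cycles.

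We give a short, self-contained proof of the general theorem. We keep their random edge and random colors, and replace the search procedures with one rule: a node drops out when its remaining neighbors lack a color that $H$ requires next to its own. The proof uses neither a decomposition of $H$ into cycles and trees nor representative families. The same rule also detects trees exactly.
\end{abstract}

\section{Introduction}

Property testing relaxes a decision problem by asking for rejection only on inputs that are far from having the property. For subgraph-freeness in the \CONGEST{} model, the relaxation can remove all dependence on the size of the network. Fischer, Gonen and Oshman~\cite{FGO17} proved that $C_k$-freeness has a 1-sided error tester that runs in $O(1/\eps)$ rounds, for every constant $k\geq 3$ (their Theorem~3.1). They extended this bound to the class $\mathcal{H}$ of connected graphs that become forests when the two endpoints of a suitable edge are deleted (their Section~5). The purpose of this paper is to prove the general result with no more work than was needed for cycles alone.

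\textbf{Our results.}
We reprove the theorem for all of $\mathcal{H}$, with 1-sided error and $O(1/\eps)$ rounds (Theorem~\ref{thm:main}). After picking a random edge and coloring themselves by vertices of $H$, the nodes repeat a single pruning step, and any node that is left rejects. A correctly colored copy of $H$ is never pruned, since its nodes keep each other active. Conversely, a node that is left extends greedily to a copy of $H$.

The proof in~\cite{FGO17} packs edge-disjoint copies of $H$, analyzes a prioritized BFS for cycles, analyzes a second procedure for trees, proves a lemma that assembles each $H\in\mathcal{H}$ from cycles, trees and extra edges, and then composes the procedures along this description. We replace the packing by a one-line count, and the other four steps by the two short arguments just mentioned. For cycles alone the original proof is already brief and the saving is modest; the main gain is that the rest of $\mathcal{H}$ now takes no further argument. Section~\ref{sec:trees} recovers the results of~\cite{FGO17} on exact tree detection and on directed cycles and trees. Their separate clique algorithms and lower bounds are not treated here.

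\subsection{Related Work}

Testers with $O(1/\eps^2)$ rounds were given for triangles in~\cite{CFSV16} and for connected four-node graphs in~\cite{FRST16}. Even, Levi and Medina~\cite{ELM17} improved both to $O(1/\eps)$. Their triangle analysis counts the edges that lie in a copy, as we do in Property~\ref{prop:useful}.

A second route to the theorem is due to Fraigniaud and Olivetti~\cite{FO19} for cycles, and to Fraigniaud, Montealegre, Olivetti, Rapaport and Todinca~\cite{FMORT17} for an edge joined arbitrarily to a tree; we share that view of $H$. There the nodes forward families of partial copies, which are kept small by a technique of Erd\H{o}s, Hajnal and Moon~\cite{EHM64}. These \emph{representative families} need an extremal bound and a proof that discarding partial copies is safe. In return they make tree detection deterministic, with a better dependence on the size of the tree than ours~\cite{KR17}. The papers~\cite{FGO17,ELM17,FMORT17} were merged into~\cite{ThreeNotes}.

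Our ingredients are known. Color coding is due to Alon, Yuster and Zwick~\cite{AYZ95}, and we take from~\cite{FGO17} its combination with a lightest random edge whose endpoints alone may use two of the colors. The pruning rule is \emph{arc consistency}~\cite{Mackworth77}, which also appears in Ullmann's subgraph isomorphism algorithm~\cite{Ullmann76} and in distributed pattern-matching systems~\cite{PruneJuice}. Freuder~\cite{Freuder82} showed that it solves tree-shaped constraint networks, and the \emph{cycle-cutset} method of Dechter and Pearl (see~\cite{Dechter90}) reduces to that case by fixing variables that meet every cycle. Lemma~\ref{lem:sound} is a bounded-round form of their argument, and we prove it in full. The contribution here is the observation that the sampled edge fixes such a cutset, so that pruning can do all the remaining work of the tester.

\section{Preliminaries}

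The network is a simple undirected graph $G=(V,E)$ with $n$ nodes and $m\geq 1$ edges. Nodes have distinct $O(\log n)$-bit identifiers, and in each synchronous round a node may send $O(\log n)$ bits to each neighbor. A node knows its neighbors' identifiers (learning them takes one round). As in~\cite{FGO17}, it knows $\eps$ and $n$, but need not know $m$; a polynomial upper bound can be used in place of $n$.

Write $[k]=\set{0,\ldots,k-1}$, and let $H$ be a graph on $[k]$. An \emph{embedding} of $H$ is an injective map $\varphi:[k]\to V$ that sends edges to edges, and $G$ is \emph{$H$-free} if there is none. The graph $G$ is \emph{$\eps$-far} from $H$-free if making it $H$-free takes at least $\eps m$ edge modifications. In a \emph{1-sided error tester}, no node ever rejects when $G$ is $H$-free, and some node rejects with probability at least $2/3$ when $G$ is $\eps$-far.

\begin{definition}[The class $\mathcal{H}$]
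A connected graph $H$ belongs to $\mathcal{H}$ if its vertices can be named so that $\set{0,1}$ is an edge and the graph $H-0-1$, obtained by deleting both of these vertices, is a forest.
\end{definition}

Every cycle belongs to $\mathcal{H}$. Fix $H\in\mathcal{H}$, named as in the definition. Each edge of $G$ gives two directed edges, and we call a directed edge \emph{useful} if it equals $(\varphi(0),\varphi(1))$ for some embedding $\varphi$.

\begin{property}\label{prop:useful}
If $G$ is $\eps$-far from $H$-free, then at least $\eps m$ of its $2m$ directed edges are useful.
\end{property}
\begin{proof}
Deleting every edge that has a useful orientation leaves an $H$-free graph.
\end{proof}

\section{Detecting Cycles and Complex Graphs Together}
\label{sec:main}

This section contains the entire proof of the main theorem.

\begin{theorem}\label{thm:main}
For every $H\in\mathcal{H}$ with $k$ vertices, $H$-freeness has a 1-sided error tester in the \CONGEST{} model that runs in $O(k^{k-1}/\eps)$ rounds. In particular, for every constant $k\geq 3$, $C_k$-freeness can be tested with 1-sided error in $O(1/\eps)$ rounds.
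\end{theorem}

If $k=2$, every node with a neighbor can reject, so assume $k\geq 3$. Isolated nodes accept and take no part. The tester makes independent \emph{attempts}, each consisting of three steps (Algorithm~\ref{alg:attempt}).

\paragraph*{Spreading a random edge.}
For each neighbor $b$, node $a$ draws a uniform weight $w\in[n^4]$ and creates the \emph{ticket} $(w,a,b)$. For $k$ rounds, every node broadcasts the lexicographically smallest ticket it has seen. Node $v$ then sets $\lab(v)=(a,b)$, where $(w,a,b)$ is the smallest ticket it has seen.

\paragraph*{Coloring.}
A node $v$ with label $(a,b)$ takes color $0$ if $v=a$, color $1$ if $v=b$, and otherwise a uniformly random color from $\set{2,\ldots,k-1}$. Different nodes may hold different labels, but by construction:

\begin{observation}\label{obs:unique}
Among the nodes with a given label, at most one has color $0$ and at most one has color $1$.
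\end{observation}

\paragraph*{Pruning.}
All nodes start out \emph{active}. In each of $k$ rounds, the active nodes broadcast their label and color. An active node $v$ stays active if and only if it receives $(\lab(v),j)$ in this round for every neighbor $j$ of $\col(v)$ in $H$. Let $A_0\supseteq A_1\supseteq\cdots\supseteq A_k$ be the sets of nodes active after $0,1,\ldots,k$ of these rounds. The nodes of $A_k$ reject. Restating the rule gives:

\begin{observation}\label{obs:support}
If $v\in A_t$ with $t\geq 1$, and $j$ is adjacent to $\col(v)$ in $H$, then $v$ has a neighbor in $A_{t-1}$ with the same label as $v$ and with color $j$.
\end{observation}

\begin{lemma}\label{lem:complete}
If $G$ is $\eps$-far from $H$-free, then in each attempt some node rejects with probability at least $\eps/(4k^{k-2})$.
\end{lemma}
\begin{proof}
Since $2m<n^2$, all weights are distinct with probability at least $1-\binom{2m}{2}/n^4\geq 1/2$. Given this, the directed edge $(a,b)$ on the smallest ticket is uniform, by symmetry. By Property~\ref{prop:useful}, $(a,b)$ is therefore useful with probability at least $\eps/4$.

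Fix weights for which this happens, and an embedding $\varphi$ with $(\varphi(0),\varphi(1))=(a,b)$. As $H$ is connected, every $\varphi(i)$ is within distance $k$ of $a$ and gets the label $(a,b)$. So $a$ and $b$ take colors $0$ and $1$, and with probability $(k-2)^{-(k-2)}\geq k^{-(k-2)}$ every other $\varphi(i)$ takes color $i$. In that case these $k$ nodes send each other all the messages they need to stay active. None of them can be the first to drop out, so they all reject.
\end{proof}

\begin{lemma}\label{lem:sound}
For any weights and colors drawn by the algorithm, if a node $v$ rejects, then $G$ contains a copy of $H$.
\end{lemma}
\begin{proof}
We consider only nodes with the same label as $v$. Since $H$ is connected, the forest $H-0-1$ extends to a spanning tree $T$ of $H$. Root $T$ at $\col(v)$, and let $\varphi$ map the root to $v\in A_k$. Going down $T$, use Observation~\ref{obs:support} to map each vertex $i$ of depth $d$ to a node $\varphi(i)\in A_{k-d}$ that has color $i$ and is adjacent to the image of the parent of $i$. Depths are at most $k-1$, so all images lie in $A_1$.

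The map $\varphi$ preserves the edges of $T$, and it is injective because the images have different colors. Any other edge of $H$ has the form $\set{i,j}$ with $j\in\set{0,1}$. By Observation~\ref{obs:support}, $\varphi(i)$ has a neighbor of color $j$, and by Observation~\ref{obs:unique} that neighbor is $\varphi(j)$. Hence $\varphi$ is an embedding.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Make $\lceil 8k^{k-2}/\eps\rceil$ attempts, and let a node accept if it rejects in none of them. An attempt takes $2k$ rounds, and each message is a ticket or a label with a color, so it has $O(\log n)$ bits. If $G$ is $H$-free, no node rejects, by Lemma~\ref{lem:sound}. If $G$ is $\eps$-far, then by Lemma~\ref{lem:complete} all nodes accept with probability at most $e^{-2}<1/3$.
\end{proof}

\begin{algorithm}[H]
create a ticket $(w,v,u)$ with a fresh random $w\in[n^4]$ for each neighbor $u$\;
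\lFor{$k$ rounds}{broadcast the smallest ticket seen so far}
$(a,b)\leftarrow$ the directed edge on the smallest ticket seen\;
$c\leftarrow 0$ if $v=a$, \ $1$ if $v=b$, \ otherwise a random element of $\set{2,\ldots,k-1}$\;
\For{$k$ rounds}{
  broadcast $((a,b),c)$\;
  \If{$((a,b),j)$ is not received in this round for some neighbor $j$ of $c$ in $H$}{
    drop out until the next attempt\;
  }
}
\textbf{reject}\;
\caption{One attempt, as run by node $v$}
\label{alg:attempt}
\end{algorithm}

\subsection{The extent of the class $\mathcal{H}$}

In~\cite{FGO17} a list of graphs shows that $K_5$ is the only connected five-vertex graph outside $\mathcal{H}$. This also has a direct proof. In such a graph, the three vertices outside any edge form a triangle. So for any naming $p,q,r,s,t$ of the vertices, if $\set{p,q}$ is an edge then so is $\set{s,t}$, and hence so is $\set{p,r}$. Replacing an endpoint of an edge by any third vertex thus gives an edge, and the graph is complete.

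\begin{remark}
Connectivity of $H$, which is part of the constructive definition in~\cite{FGO17}, cannot be dropped. Let $H$ be the disjoint union of $K_3$ and $K_{1,4}$, and start from the path on $[n]$. Add the chords $\set{3i,3i+2}$ in its first third, and the chords $\set{7i,7i+3}$ and $\set{7i+3,7i+6}$ in its last third. The result has $\Omega(n)$ disjoint copies of $H$ and $O(n)$ edges, so it is $\Omega(1)$-far from $H$-free. With only the first set of chords the maximum degree is $3$, and with only the second the graph is bipartite, so both of these graphs are $H$-free. In $o(n)$ rounds no node sees both sets, and a 1-sided error tester must accept.
\end{remark}

\section{Detecting Trees and Directed Cycles}
\label{sec:trees}

When $H$ is a tree there is no edge to sample, and one copy of $H$ is enough for detection.

\begin{theorem}
For every tree $H$ with $k$ vertices there is an $O(k^{k+1})$-round algorithm in which no node rejects if $G$ is $H$-free, and otherwise some node rejects with probability at least $2/3$.
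\end{theorem}
\begin{proof}
Give all nodes the empty label and uniformly random colors from $[k]$, and prune as before. The proof of Lemma~\ref{lem:sound} applies with $T=H$; there are no other edges, so Observation~\ref{obs:unique} is not needed. For a fixed embedding $\varphi$, with probability $k^{-k}$ each $\varphi(i)$ has color $i$, and then none of these nodes drops out. Hence $2k^k$ attempts suffice.
\end{proof}

\begin{remark}
In the directed model of~\cite{FGO17}, a node knows its incoming edges and broadcasts along its outgoing ones. Read ``neighbor'' as ``in-neighbor'' in the pruning rule, in both $G$ and $H$, and let only nodes of color $0$ reject. If $H$ is a tree oriented toward its root $0$, the in-neighbors of a vertex are its children, and the proof above is unchanged.

If $H$ is the cycle $0\to1\to\cdots\to(k-1)\to0$, let $b$ create the ticket of each edge $(a,b)$; nodes without incoming edges take no part. When the smallest ticket is on a useful edge, it travels around a copy within $k$ rounds, so Lemma~\ref{lem:complete} holds. In Lemma~\ref{lem:sound}, take $T$ to be the path $1\to\cdots\to(k-1)\to0$. The remaining edge $(0,1)$ is preserved because $\varphi(1)\in A_1$ has an in-neighbor with the same label and color $0$, which must be $\varphi(0)$.
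\end{remark}

\end{document}
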